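\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\tr}{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Digraphs with prescribed Jordan blocks]{Vertex-primitive $2$-arc-transitive digraphs with prescribed Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
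In 1985, Babai asked for a $2$-arc-transitive digraph and a vertex-primitive digraph with non-diagonalizable adjacency matrices. Li, Xia, Zhou and Zhu constructed examples of each kind, and Razafimahatratra recently found examples that are both vertex-primitive and arc-transitive. We prove that vertex-primitivity and $2$-arc-transitivity, even when imposed together, exclude no Jordan block of an integral matrix. More precisely, we show that one explicit sequence of vertex-primitive $2$-arc-transitive Cayley digraphs has the following property: for every square integral matrix $A$, all but finitely many of their adjacency matrices are similar to a block diagonal matrix with $A$ as a block. In particular, almost all of these digraphs are non-diagonalizable, and every algebraic integer is an eigenvalue of a vertex-primitive $2$-arc-transitive digraph, with a Jordan block of any given size.
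\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A \emph{digraph} $\Gamma$ consists of a finite vertex set $V(\Gamma)$ and an irreflexive relation $\to$ on it, and is a \emph{graph} if this relation is symmetric. Its \emph{adjacency matrix} $A(\Gamma)$ is indexed by $V(\Gamma)$, with $(u,v)$-entry $1$ when $u\to v$ and $0$ otherwise. The eigenvalues, minimal polynomial and Jordan blocks of $\Gamma$ are those of $A(\Gamma)$ over $\mathbb{C}$, and $\Gamma$ is \emph{diagonalizable} if $A(\Gamma)$ is.

An \emph{$s$-arc} is a sequence of vertices $v_0\to v_1\to\cdots\to v_s$. The digraph $\Gamma$ is \emph{$s$-arc-transitive} if $\Aut(\Gamma)$ is transitive on the $s$-arcs (\emph{arc-transitive} when $s=1$), and \emph{vertex-primitive} if $\Aut(\Gamma)$ is primitive on $V(\Gamma)$. Given a finite group $R$ and $S\subseteq R\setminus\{1\}$, the \emph{Cayley digraph} $\Cay(R,S)$ has vertex set $R$, with $u\to v$ when $vu^{-1}\in S$.

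All graphs are diagonalizable, and one may hope that enough symmetry forces a digraph to be diagonalizable too. Godsil~\cite{Godsil1982} showed that vertex-transitivity is not enough. Answering a question of Cameron~\cite{Cameron1983}, Babai~\cite{Babai1985} showed that arc-transitivity is not enough either, and in a strong sense: the minimal polynomial of any integral matrix divides that of some arc-transitive digraph. As observed in~\cite{LXZZ2024}, this extends to $s$-arc-transitive digraphs for every $s$ by results of Hoffman~\cite{Hoffman1975}, Godsil~\cite{Godsil1982}, and Mansilla and Serra~\cite{MS2001}. These arguments rest on covering digraphs and say nothing about primitivity.

Babai~\cite[Problem~1.4]{Babai1985} asked for constructions of non-diagonalizable digraphs that are $2$-arc-transitive, and of ones that are vertex-primitive. Li, Xia, Zhou and Zhu~\cite{LXZZ2024} solved the two problems with separate families, and conjectured that vertex-primitive arc-transitive digraphs are always diagonalizable. Razafimahatratra determined the least order of a non-diagonalizable vertex-primitive digraph in~\cite{Raz2024}, and disproved the conjecture in~\cite{Raz2026}. The counterexamples are Cayley digraphs on $\PSL(2,q)^2$ with $q\equiv3\pmod4$ and $7\leq q\leq100$, for which a computer calculation finds a nontrivial Jordan block with eigenvalue $0$. Their tensor powers form an infinite family, and \cite[Section~4]{Raz2026} asks for an infinite family that does not come from such products. This leaves the following problem, which combines Babai's two problems with his theorem.

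\begin{problem}\label{pro1}
Can a non-diagonalizable digraph be both vertex-primitive and $2$-arc-transitive? If so, which eigenvalues and Jordan blocks can such a digraph have?
\end{problem}

We solve Problem~\ref{pro1} using the following digraphs.

\begin{construction}\label{CON}
For $n\geq5$ let $T=\Alt(n)$, and let $R\cong T^{|T|-1}$ be the group of all functions $f\colon T\to T$ with $f(1)=1$, under pointwise multiplication. For $c\in T$ define $g_c\in R$ by $g_c(t)=c^{-1}tc$. Put $S=\{g_c\mid c\in T\}$ and $\Gamma_n=\Cay(R,S)$.
\end{construction}

\begin{remark}
These digraphs are not new. We will see in Lemma~\ref{LEMsym} that $\Gamma_n$ is the digraph $\Gamma(T)$ of Giudici and Xia~\cite{GX2018} for $T=\Alt(n)$, and its symmetry properties are due to them. Our contribution concerns its adjacency matrix.
\end{remark}

Call a square matrix $A$ a \emph{summand} of a square matrix $M$ if $M$ is similar over $\mathbb{C}$ to a block diagonal matrix $A\oplus A'$. Equivalently, each Jordan block occurs in $M$ at least as often as in $A$. We can now state the main theorem.

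\begin{theorem}\label{THEmain}
The digraphs $\Gamma_n$ in Construction~$\ref{CON}$ satisfy the following:
\begin{enumerate}[\rm(a)]
\item $\Gamma_n$ is vertex-primitive and $2$-arc-transitive for every $n\geq5$;
\item for every square integral matrix $A$ there is an integer $n_0$ such that $A$ is a summand of $A(\Gamma_n)$ for all $n\geq n_0$.
\end{enumerate}
\end{theorem}

Let $J(\alpha,k)$ denote the Jordan block of size $k$ with eigenvalue $\alpha$.

\begin{corollary}\label{CORmain}
The following hold:
\begin{enumerate}[\rm(a)]
\item every monic polynomial with integer coefficients divides the minimal polynomial of $\Gamma_n$ for all sufficiently large $n$;
\item for $\alpha\in\mathbb{C}$ and $k\geq1$, some vertex-primitive $2$-arc-transitive digraph has $J(\alpha,k)$ as a Jordan block if and only if $\alpha$ is an algebraic integer;
\item $\Gamma_n$ is non-diagonalizable for all sufficiently large $n$.
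\end{enumerate}
\end{corollary}

Among Cayley digraphs, $2$-arc-transitivity cannot be improved here: Li, Shi, Wang and Xia~\cite{LSWX2026} proved that the only vertex-primitive $3$-arc-transitive Cayley digraphs are directed cycles. The same is conjectured without the Cayley assumption (see~\cite{GLX2017,LSWX2026}). Our proof uses no computer calculation. It also shows that every totally real algebraic integer is an eigenvalue of a vertex-primitive arc-transitive graph (Theorem~\ref{THEgraph}).

The paper is organized as follows. In Section~\ref{sec2} we attach to any family of even permutations with a common odd centralizing element a matrix $M$ whose Jordan blocks are Jordan blocks of $\Gamma_n$. Its entries are signed counts of tuples of subsets that separate the $n$ points both before and after being moved by the permutations. Section~\ref{sec3} provides three auxiliary constructions. In Section~\ref{sec4} we use them to choose permutations for which all the tuples being counted can be described, and for which $A$ is a summand of $M$. Theorem~\ref{THEmain} and Corollary~\ref{CORmain} are deduced in Section~\ref{sec5}, which also contains the result on graphs and some questions.

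\section{Preliminaries}\label{sec2}

We write $[k]=\{1,\dots,k\}$ and use $\sqcup$ for disjoint union. Permutations and matrices act on the right. Throughout, $\Omega$ is a set of $n$ \emph{points}, $T=\Alt(\Omega)$, and $R$ and $S$ are as in Construction~\ref{CON}. Since $T$ has trivial centre, $|S|=|T|=n!/2$.

\begin{lemma}\label{LEMsym}
For $n\geq5$, the digraph $\Gamma_n$ is vertex-primitive and $2$-arc-transitive.
\end{lemma}

\begin{proof}
Let $G\cong T^{|T|}$ be the group of all functions $T\to T$, let $D$ be the subgroup of constant functions, and let $g\in G$ be the function $t\mapsto t$. The digraph $\Gamma(T)$ of~\cite[Construction~3.1]{GX2018} is the coset digraph $\Cos(G,D,DgD)$. Its vertices are the right cosets of $D$, with $Du\to Dv$ when $vu^{-1}\in DgD$. It is vertex-primitive and $2$-arc-transitive for every nonabelian simple group $T$; see~\cite[Section~3 and Theorem~1.2]{GX2018} and~\cite[Section~2.1]{LSWX2026}. Now $R$ is a right transversal of $D$ in $G$. Moreover, $DgD$ consists of the functions $t\mapsto c'tc$ with $c,c'\in T$, so $R\cap DgD=S$. Hence $u\mapsto Du$ is an isomorphism from $\Gamma_n$ to $\Gamma(T)$.
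\end{proof}

For a complex representation $\rho$ of $R$ and $S'\subseteq R$, let $\rho(S')=\sum_{f\in S'}\rho(f)$. As in~\cite{LXZZ2024,Raz2026}, we study the adjacency matrix through the following standard fact.

\begin{lemma}[{\cite[Proposition~7.1]{KS2011}}]\label{LEMrep}
For $S'\subseteq R\setminus\{1\}$, the matrix $A(\Cay(R,S'))$ is similar to the direct sum, over the irreducible complex representations $\rho$ of $R$, of $\deg\rho$ copies of $\rho(S')$.
\end{lemma}

\begin{lemma}\label{LEMsummand}
Let $n\geq6$, and let $A$ be a square matrix of order less than $n$ that does not have $n!/2$ as an eigenvalue. If $A$ is a summand of $\rho(S)$ for some complex representation $\rho$ of $R$, then $A$ is a summand of $A(\Gamma_n)$.
\end{lemma}

\begin{proof}
Let $J$ be a Jordan block of $A$. By Maschke's theorem, $J$ is a Jordan block of $\rho'(S)$ for some irreducible constituent $\rho'$ of $\rho$. The trivial representation sends $S$ to the scalar $n!/2$, so $\rho'$ is nontrivial on some direct factor $T$ of $R$. Every nontrivial representation of $T$ has degree at least $n-1$ (see~\cite[Section~2.5]{JK1981}). By Lemma~\ref{LEMrep}, the block $J$ therefore occurs at least $n-1$ times in $A(\Gamma_n)$, whereas it occurs at most $n-1$ times in $A$.
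\end{proof}

We next describe the representations to be used. Fix a finite set $I$, integers $0\leq k_i\leq n$ for $i\in I$, and a family $x=(x_i)_{i\in I}$ of elements of $T$, not necessarily distinct. A \emph{configuration} is a family $X=(X_i)_{i\in I}$ of subsets of $\Omega$ with $|X_i|=k_i$. We write
\[
X^c=(X_i^c)_{i\in I}\ \text{ for }c\in\Sym(\Omega),\qquad X^x=(X_i^{x_i})_{i\in I}.
\]
A configuration $X$ is \emph{separating} if for any two distinct points some $X_i$ contains exactly one of them. It is \emph{admissible} if both $X$ and $X^x$ are separating.

A separating configuration has trivial stabilizer in $\Sym(\Omega)$. Thus we can choose signs $\varepsilon(X)=\pm1$ for the separating configurations such that $\varepsilon(X^c)=\sgn(c)\varepsilon(X)$ for all $c\in\Sym(\Omega)$. Let $M$ be the matrix indexed by the $\Sym(\Omega)$-orbits of separating configurations, with entries
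\begin{equation}\label{EqM}
M_{O,O'}=\frac12\sum_{X\in O,\ X^x\in O'}\varepsilon(X)\varepsilon(X^x).
\end{equation}
The description of alternating vectors in the next proof is familiar from the study of Kronecker coefficients; see, for example,~\cite{IMW2017}.

\begin{lemma}\label{LEMsign}
Suppose that some odd permutation $\tau$ of $\Omega$ commutes with $x_i$ for all $i\in I$. Then $R$ has a representation $\rho$ such that $M$ is a summand of $\rho(S)$ and $M+M^\tr$ is a summand of $\rho(S)+\rho(S^{-1})$.
\end{lemma}

\begin{proof}
Let $V$ be the complex vector space with the configurations as an orthonormal basis, and let $\rho$ be the permutation representation on $V$ in which $f\in R$ sends $X$ to $(X_i^{f(x_i)})_{i\in I}$. Regard $x$ and the elements of $\Sym(\Omega)$ as operators on $V$. Then $\rho(g_c)=c^{-1}xc$. Since $\Sym(\Omega)=T\sqcup\tau T$ and $\tau$ commutes with $x$, we obtain
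\[
\rho(S)=\frac12\sum_{c\in\Sym(\Omega)}c^{-1}xc.
\]
Hence $\rho(S)$ commutes with $\Sym(\Omega)$, and so with $\Pi=\sum_{c\in\Sym(\Omega)}\sgn(c)c$. As $\Pi/n!$ is an orthogonal projection, $V\Pi$ and its orthogonal complement are both invariant under $\rho(S)$. For $v\in V\Pi$ we have $vc^{-1}=\sgn(c)v$, and so $v\rho(S)=\frac12vx\Pi$.

If $X$ is not separating, then it is fixed by a transposition and $X\Pi=0$. If $X$ is separating with orbit $O$, then $X\Pi=\varepsilon(X)v_O$, where $v_O=\sum_{X'\in O}\varepsilon(X')X'$. Thus the vectors $v_O$ form a basis of $V\Pi$, and
\[
v_O\rho(S)=\frac12\sum_{X\in O}\varepsilon(X)X^x\Pi=\sum_{O'}M_{O,O'}v_{O'}.
\]
This proves the first assertion. The second follows because $\rho(S^{-1})$ is the adjoint of $\rho(S)$ and the vectors $v_O$ are orthogonal and of equal length.
\end{proof}

\section{Routings and coloured graphs}\label{sec3}

A \emph{partial injection} on a set $W$ is a set of arcs $w\to w'$ with $w,w'\in W$, loops allowed, that have distinct tails and distinct heads. Let $(y_\ell)_{\ell\in L}$ be a family of partial injections on $W$ with $|L|=|W|$. A \emph{routing} is a choice of one arc from each $y_\ell$ such that the chosen arcs have distinct tails and distinct heads. The chosen arcs then form a permutation of $W$.

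The first lemma encodes the arcs of a multidigraph (a digraph in which arcs may be repeated) as routings. It is in the spirit of Valiant's encoding of paths by cycle covers~\cite{Valiant1979}.

\begin{lemma}\label{LEMroute}
Let $\Delta$ be a nonempty multidigraph without loops. There exist finite sets $W$ and $L\supseteq V(\Delta)$ with $|L|=|W|$, an element $o\in W$, and partial injections $(y_\ell)_{\ell\in L}$ on $W$ whose routings are in bijection with the arcs of $\Delta$, such that the routing corresponding to an arc from $i$ to $j$ satisfies the following:
\begin{enumerate}[\rm(a)]
\item the arc with tail $o$ is chosen from $y_i$, and the arc with head $o$ is chosen from $y_j$;
\item the chosen arcs form an even permutation of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V(\Delta)=[d]$, and let $E$ be the set of arcs of $\Delta$. Let $W$ consist of distinct elements $o$, $u_k,v_k,w_k$ for $k\in[d]$, and $p_e,q_e$ for $e\in E$. Take the following partial injections:
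\begin{enumerate}[\rm(i)]
\item $y_k=\{o\to u_k,\ v_k\to v_k,\ w_k\to o\}$ for each $k\in[d]$;
\item $\{u_k\to u_k,\ u_{k+1}\to u_{k+1}\}$ and $\{w_k\to w_k,\ w_{k+1}\to w_{k+1}\}$ for each $k\in[d-1]$;
\item $\{u_k\to v_k\mid k\in[d]\}$, $\{v_k\to w_k\mid k\in[d]\}$ and $\{p_e\to q_e\mid e\in E\}$;
\item $\{q_e\to q_e,\ v_k\to p_e\}$ and $\{p_e\to p_e,\ q_e\to v_{k'}\}$ for each $e\in E$, where $e$ goes from $k$ to $k'$.
\end{enumerate}
There are $3d+2|E|+1=|W|$ of them.

Consider a routing. It takes $o\to u_i$ from some $y_i$ and $w_j\to o$ from some $y_j$ with $j\neq i$, and it takes the loop at $v_k$ from every other $y_k$. The sets in~(ii) must then supply the loops at all $u_k$ with $k\neq i$ and at all $w_k$ with $k\neq j$, which they can do in exactly one way. The sets in~(iii) must therefore supply $u_i\to v_i$, $v_j\to w_j$ and $p_e\to q_e$ for some $e\in E$. This rules out the loops in the two sets in~(iv) belonging to $e$. Among the $v_k$, only $v_i$ is still available as a tail and only $v_j$ as a head. Hence $e$ goes from $i$ to $j$, the arcs $v_i\to p_e$ and $q_e\to v_j$ are chosen, and all other sets in~(iv) supply their loops.

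Conversely, for each arc $e$ from $i$ to $j$ these choices form a routing. Its permutation is the $7$-cycle $(o,u_i,v_i,p_e,q_e,v_j,w_j)$, which is even.
\end{proof}

Fix an integer $m\geq6$. A \emph{coloured graph} is a finite bipartite multigraph, with its two sides called \emph{sources} and \emph{targets}, whose edges have colours in $[m]$ such that edges at a common vertex have distinct colours. The \emph{pattern} of a vertex is the set of colours of its edges, and the graph is \emph{full} if every pattern is $[m]$. The \emph{skeleton} of a coloured graph $G$ is the simple graph obtained by merging parallel edges. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\sigma(G)$ for $e(G)$ minus the number of edges of the skeleton.

Let $\calP$ be the set of all nonempty subsets of $[m]$ other than $[m]$ and $[m-1]$.

\begin{lemma}\label{LEMtree}
There exists a coloured graph $Y$, with sources $s^*$ and $s_F$ for $F\in\calP$ and with targets $t^*$ and $t_F$ for $F\in\calP$, that satisfies the following:
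\begin{enumerate}[\rm(a)]
\item $s_F$ and $t_F$ have pattern $F$, while $s^*$ and $t^*$ have pattern $\{1\}$;
\item the skeleton of $Y$ is a tree;
\item $s_F$ and $t_F$ are joined by at least two edges whenever $4\leq|F|\leq m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0=\{2,\dots,m\}$, and start with the vertices $s_F$ and $t_F$ with $|F|\geq2$. For each $j\in F_0$ do the following. List as $F_1,\dots,F_h$ the members of $\calP\setminus\{F_0\}$ that have at least two elements and have largest element $j$; one of them is $\{1,j\}$. For $i\in[h]$, join $s_{F_i}$ to $t_{F_i}$ by one edge of each colour in $F_i\setminus\{j\}$. Then add the edges
\[
s_{F_0}t_{F_1},\ \ s_{F_1}t_{F_2},\ \ \dots,\ \ s_{F_{h-1}}t_{F_h},\ \ s_{F_h}t_{F_0}
\]
in colour $j$. When this has been done for all $j\in F_0$, every vertex has the required pattern, and the skeleton consists of $m-1$ internally disjoint paths from $s_{F_0}$ to $t_{F_0}$.

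To \emph{cut} an edge $st$ of colour $j$ is to delete it and to add a new source $s'$, a new target $t'$, and edges $st'$ and $s't$ of colour $j$. The new vertices have pattern $\{j\}$, and no other pattern changes. For $j=3,\dots,m$, cut the edge of colour $j$ at $s_{F_0}$, and call the new vertices $s_{\{j\}}$ and $t_{\{j\}}$. The skeleton is now a tree. Finally, cut the edge of colour $2$ at $s_{\{2,3,4\}}$ and the edges of colour $1$ at $s_{\{1,2,3\}}$ and $s_{\{1,2,4\}}$. This creates the pairs $(s_{\{2\}},t_{\{2\}})$, $(s_{\{1\}},t_{\{1\}})$ and $(s^*,t^*)$. Each of these three edges has a parallel edge that is not cut, so the skeleton only gains leaves. Parts~(a)--(c) now hold.
\end{proof}

\begin{lemma}\label{LEMgirth}
Let $Y$ be as in Lemma~$\ref{LEMtree}$. For every sufficiently large $N$ there exists a full coloured graph $\Sigma$ with $N$ sources and $N$ targets that satisfies the following:
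\begin{enumerate}[\rm(a)]
\item $\Sigma$ contains $Y$, and the component containing $Y$ does not depend on $N$;
\item $\sigma(\Sigma)=\sigma(Y)$;
\item the skeleton of $\Sigma$ has girth greater than $2^{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Erd\H{o}s and Sachs~\cite{ES1963} proved that there are $m$-regular graphs of arbitrarily large girth. Taking a bipartite double cover and applying K\H{o}nig's edge-colouring theorem, we obtain a full coloured graph $H$ with no parallel edges and with girth greater than $2^{m+1}$. Let $h$ be its number of sources.

Let $G$ be a coloured graph with equally many sources and targets, whose skeleton is a forest. For each colour $j$, equally many sources and targets of $G$ have no edge of colour $j$; match them in pairs. For each such pair $(s,t)$, take a new copy of $H$, delete from it an edge $s't'$ of colour $j$, and add the edges $st'$ and $s't$ in colour $j$. The result is a full coloured graph $\widehat G$ with $\sigma(\widehat G)=\sigma(G)$. A cycle in its skeleton either lies in a copy of $H$, or contains a path in such a copy between the ends of the deleted edge. In both cases its length exceeds $2^{m+1}$.

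Let $H'$ be the graph $\widehat G$ obtained when $G$ consists of one source, one target and no edges. It has $mh+1$ sources. Since $h$ and $mh+1$ are coprime, for all large $N$ we can take $\Sigma$ to be a disjoint union of $\widehat Y$ and suitably many copies of $H$ and $H'$.
\end{proof}

\section{The Jordan blocks of $\Gamma_n$}\label{sec4}

Throughout this section, $A=(a_{ij})$ is a fixed nonzero integral matrix of order $r$, and $n$ is sufficiently large in terms of $A$. We first choose the data $I$, $(k_i)$ and $x$ of Section~\ref{sec2}, and then determine the admissible configurations.

\subsection*{The multidigraph}
We remove the signs from $A$ by a standard doubling (compare~\cite{Hoffman1975}). Let $\Delta$ be the multidigraph on $[r]\times\{1,-1\}\times\{0,1\}$ that has $|a_{ij}|$ arcs from $(i,\eta,\delta)$ to $(j,\eta a_{ij}/|a_{ij}|,1-\delta)$ whenever $a_{ij}\neq0$, and no other arcs. It has at least one arc and no loops, and $\theta\colon(i,\eta,\delta)\mapsto(i,-\eta,\delta)$ is an automorphism of it. Let $B$ be the adjacency matrix of $\Delta$, whose entries count arcs. Identify the vertices with the standard basis vectors. The differences $(i,1,\delta)-(i,-1,\delta)$ form a basis of the $(-1)$-eigenspace of $\theta$, and in this basis $B$ acts on that space by
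\begin{equation}\label{EqB}
\begin{pmatrix}0&A\\A&0\end{pmatrix},\ \text{ which is similar to }A\oplus(-A).
\end{equation}
Let $W$, $L$, $o$ and $(y_\ell)_{\ell\in L}$ be given by Lemma~\ref{LEMroute} for $\Delta$.

\subsection*{The points}
Choose $m\geq6$ with $2^m\geq2m^3+|W|+5$, and let $Y$ be as in Lemma~\ref{LEMtree}. Put
\begin{align*}
K&=\{s_F\mid F\in\calP\},&P&=\{s_F\mid4\leq|F|\leq m-2\},&Q&=K\setminus P,\\
K'&=\{t_F\mid F\in\calP\},&P'&=\{t_F\mid4\leq|F|\leq m-2\},&Q'&=K'\setminus P'.
\end{align*}
Then $|K|=|K'|=2^m-3$ and $|Q|=|Q'|\leq m^3$, so
\begin{equation}\label{EqP}
|P|=|P'|\geq|Q|+|W|+2.
\end{equation}

Write $\Omega=\Omega_0\sqcup\{\infty_1,\infty_2\}$, and let $\Sigma$ be given by Lemma~\ref{LEMgirth} with $N=n-2$. Identify the sources of $\Sigma$ with $\Omega_0$, and also identify its targets with $\Omega_0$. Since $n$ is large, we can do so in such a way that the sources and the targets of the component containing $Y$ become disjoint subsets $\Omega_1$ and $\Omega_2$ of $\Omega_0$. Thus $K\cup\{s^*\}\subseteq\Omega_1$ and $K'\cup\{t^*\}\subseteq\Omega_2$.

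Choose $2|W|$ distinct points $w^-,w^+\in\Omega_0$, for $w\in W$, such that $o^-=s^*$, $o^+=t^*$, and the others lie outside $\Omega_1\cup\Omega_2$. Put
\[
U=\{w^-\mid w\in W\},\qquad U'=\{w^+\mid w\in W\}.
\]
Let $Z=\{z_1,\dots,z_q\}$ be the complement of $K\cup K'\cup U\cup U'$ in $\Omega_0$; it is nonempty as $n$ is large. Fix $\omega^-\in P'$ and $\omega^+\in P$. The sets
\[
\{\omega^-\},\ \ P'\setminus\{\omega^-\},\ \ Q,\ \ U,\ \ U',\ \ \{z_1\},\ \ \dots,\ \ \{z_q\},\ \ Q',\ \ P\setminus\{\omega^+\},\ \ \{\omega^+\}
\]
partition $\Omega_0$. Define the \emph{height} $\varphi(\omega)$ of $\omega\in\Omega_0$ to be $i$ if $\omega$ lies in the $i$-th set of this list. For a subset of $\Omega_0$, we let $\varphi$ denote the sum of the heights of its points.

Let $\Lambda_0=\Omega_0\setminus(K\cup U\cup\{\omega^-\})=(P'\setminus\{\omega^-\})\cup U'\cup Z\cup Q'$. There is a bijection
\begin{equation}\label{Eqlambda}
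\lambda\colon\Lambda_0\to\Omega_0\setminus(K'\cup U'\cup\{\omega^+\})\ \text{ with }\ \varphi(\lambda(\omega))>\varphi(\omega)\ \text{ for all }\omega\in\Lambda_0.
\end{equation}
Indeed, by~\eqref{EqP} we can map some $|Q|+|W|+1$ points of $P'\setminus\{\omega^-\}$ onto $Q\cup U\cup\{z_1\}$. We then map $z_i$ to $z_{i+1}$ for $i<q$, and map the remaining $|P|-1$ points of $\Lambda_0$ onto $P\setminus\{\omega^+\}$.

\subsection*{The permutations}
Let $\Lambda=L\sqcup\Lambda_0$, and call its elements \emph{tokens}. Note that $|\Lambda|=n-2^m$. Put $I=[m]\sqcup\Lambda$, and let
\[
k_1=2^{m-1}+1,\qquad k_j=2^{m-1}\ \text{ for }2\leq j\leq m,\qquad k_\ell=1\ \text{ for }\ell\in\Lambda.
\]
For $i\in I$ define $x_i$ on $\Omega_0$ as follows:
\begin{enumerate}[\rm(i)]
\item for $j\in[m]$, the permutation $x_j$ sends each source of $\Sigma$ to the target joined to it by the edge of colour $j$;
\item for $\ell\in L$, the permutation $x_\ell$ is the product of the transpositions $(u^-,w^+)$ over all arcs $u\to w$ of $y_\ell$; these are disjoint since $y_\ell$ is a partial injection;
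\item for $\omega\in\Lambda_0$, the permutation $x_\omega$ is the transposition $(\omega,\lambda(\omega))$.
\end{enumerate}
Extend each $x_i$ to an even permutation of $\Omega$ by either fixing or interchanging $\infty_1$ and $\infty_2$. The odd permutation $\tau=(\infty_1,\infty_2)$ commutes with every $x_i$, so Lemma~\ref{LEMsign} applies.

\subsection*{The admissible configurations}
The \emph{colouring} of a configuration $X$ is $(X_1,\dots,X_m)$, and the \emph{pattern} of a point $\omega$ is $\{j\in[m]\mid\omega\in X_j\}$. A token $\ell$ \emph{occupies} the point in $X_\ell$, and a point is \emph{free} if no token occupies it.

\begin{lemma}\label{LEMsep}
A configuration is separating if and only if the tokens occupy distinct points and the free points have distinct patterns. In this case every subset of $[m]$ is the pattern of exactly one free point, exactly one occupied point has nonempty pattern, and that pattern is $\{1\}$.
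\end{lemma}

\begin{proof}
There are at least $n-|\Lambda|=2^m$ free points, with equality if and only if the tokens occupy distinct points. In a separating configuration the free points have distinct patterns, so equality holds and every pattern occurs once among them. The free points then account for $2^{m-1}$ elements of $X_j$ for each $j\in[m]$, which leaves just one element of $X_1$. The converse is immediate.
\end{proof}

In a separating configuration $X$, we call the token on a point with nonempty pattern the \emph{marked} token. Let $\kappa_X$ be the bijection that sends each token to the point it occupies and each subset of $[m]$ to the free point with that pattern. Then $X$ is determined by $\kappa_X$ and the marked token, and both can be chosen arbitrarily. Hence the orbits of separating configurations correspond to the marked tokens, and we regard $M$ as indexed by $\Lambda$.

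Fix one such bijection $\kappa_0$, and take $\varepsilon(X)$ to be the sign of the permutation $\kappa_0(z)\mapsto\kappa_X(z)$ of $\Omega$. For admissible $X$ we then have
\begin{equation}\label{Eqpi}
\varepsilon(X)\varepsilon(X^x)=\sgn(\pi_X),\ \text{ where }\ \pi_X\colon\kappa_X(z)\mapsto\kappa_{X^x}(z).
\end{equation}

For admissible $X$, define a coloured graph $G(X)$ as follows. Its sources are the points with nonempty pattern in $X$, and its targets are the points with nonempty pattern in $X^x$. For each $j\in[m]$ and $\omega\in X_j$, it has an edge of colour $j$ from the source $\omega$ to the target $\omega^{x_j}$. The patterns of its sources and targets agree with their patterns in $X$ and $X^x$, respectively. It is the disjoint union of a subgraph $G_0(X)$ of $\Sigma$ and a graph $G_\infty(X)$ whose sources and targets lie in $\{\infty_1,\infty_2\}$.

\begin{lemma}\label{LEMcore}
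If $X$ is admissible, then the following hold:
\begin{enumerate}[\rm(a)]
\item the points of $P\cup\{\infty_1,\infty_2\}$ are free with nonempty pattern in $X$, and the points of $P'\cup\{\infty_1,\infty_2\}$ are free with nonempty pattern in $X^x$;
\item the sources of $G_0(X)$ lie in $\Omega_1$, and its targets lie in $\Omega_2$;
\item $e(G_0(X))=e(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G$, $G_0$ and $G_\infty$ for the three graphs. By Lemma~\ref{LEMsep}, $v(G)=2^{m+1}$, and the source patterns of $G$ are those of $Y$ together with $[m]$ and $[m-1]$. Hence $e(G)=e(Y)+2m-1$. The skeleton of $Y$ is a tree on $2^{m+1}-4$ vertices, so $e(Y)=2^{m+1}-5+\sigma(Y)$. Therefore
\begin{equation}\label{Eqtotal}
e(G)-v(G)=(\sigma(Y)-1)+(2m-5).
\end{equation}

The graph $G_0$ is nonempty and has at most $2^{m+1}$ vertices, so its skeleton is a forest by Lemma~\ref{LEMgirth}(c). If it has $c$ components, then
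\begin{equation}\label{Eqzero}
e(G_0)-v(G_0)=\sigma(G_0)-c\leq\sigma(\Sigma)-1=\sigma(Y)-1.
\end{equation}
Equality holds only if $G_0$ is connected and contains every edge of $\Sigma$ that has a parallel edge.

If $v(G_\infty)\leq3$, then one side of $G_\infty$ has at most one vertex, and so $e(G_\infty)-v(G_\infty)\leq m<2m-5$. If $v(G_\infty)=4$, then the two source patterns are not both $[m]$, and so $e(G_\infty)\leq2m-1$. In either case
\begin{equation}\label{Eqinf}
e(G_\infty)-v(G_\infty)\leq2m-5,
\end{equation}
with equality only if $v(G_\infty)=4$ and $e(G_\infty)=2m-1$.

By~\eqref{Eqtotal}, equality holds in both~\eqref{Eqzero} and~\eqref{Eqinf}. This gives~(c), and shows that all four vertices of $G_\infty$ have patterns of size at least $m-1$. By Lemma~\ref{LEMtree}(c), it also shows that the sources in $P$ and the targets in $P'$ belong to $G_0$ and have patterns of size at least $2$. Such points are free by Lemma~\ref{LEMsep}, which proves~(a). Finally, $G_0$ is connected and meets $Y$, so~(b) holds.
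\end{proof}

Call a colouring $C=(C_1,\dots,C_m)$, with $|C_j|=k_j$, \emph{good} if the points of $K\cup\{\omega^-,\infty_1,\infty_2\}$ have distinct patterns in $C$ and the points of $K'\cup\{\omega^+,\infty_1,\infty_2\}$ have distinct patterns in $C^x=(C_1^{x_1},\dots,C_m^{x_m})$. For a good colouring $C$ and an arc $e$ of $\Delta$, let $X(C,e)$ be the configuration with colouring $C$ in which the tokens are placed as follows. Each token $\omega\in\Lambda_0$ occupies the point $\omega$. Each token $\ell\in L$ occupies $u^-$, where $u\to w$ is the arc chosen from $y_\ell$ by the routing corresponding to $e$.

\begin{lemma}\label{LEMadm}
The admissible configurations are precisely the configurations $X(C,e)$. Distinct pairs $(C,e)$ give distinct configurations, and $\sgn(\pi_{X(C,e)})$ does not depend on $e$.
\end{lemma}

\begin{proof}
Let $X$ be admissible, and write $\kappa=\kappa_X$ and $\kappa'=\kappa_{X^x}$. Let $K_X$ and $K'_X$ be the sets of points of $\Omega_0$ that are free with nonempty pattern in $X$ and in $X^x$, respectively. By Lemmas~\ref{LEMsep} and~\ref{LEMcore}, both sets have $2^m-3$ points, and
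\[
P\subseteq K_X\subseteq\Omega_1,\qquad P'\subseteq K'_X\subseteq\Omega_2.
\]
Now $\Omega_1\setminus P\subseteq Q\cup U\cup Z$, and the points of $Q$ are strictly lower than those of $U\cup Z$. Hence $\varphi(K_X)\geq\varphi(K)$, with equality only if $K_X=K$. Likewise $\Omega_2\setminus P'\subseteq Q'\cup U'\cup Z$, so $\varphi(K'_X)\leq\varphi(K')$, with equality only if $K'_X=K'$.

By Lemma~\ref{LEMcore}(a), the set $\Omega_0$ is the disjoint union of $K_X$, $\{\kappa(\emptyset)\}$ and $\kappa(\Lambda)$, and also of $K'_X$, $\{\kappa'(\emptyset)\}$ and $\kappa'(\Lambda)$. Therefore
\begin{equation}\label{Eqheight}
0=\big(\varphi(K'_X)-\varphi(K_X)\big)+\big(\varphi(\kappa'(\emptyset))-\varphi(\kappa(\emptyset))\big)+\sum_{\ell\in\Lambda}\big(\varphi(\kappa'(\ell))-\varphi(\kappa(\ell))\big).
\end{equation}
We bound each term from above, using $\kappa'(\ell)=\kappa(\ell)^{x_\ell}$ for the tokens.
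\begin{enumerate}[\rm(i)]
\item The first term is at most $\varphi(K')-\varphi(K)$, with equality only if $K_X=K$ and $K'_X=K'$.
\item The second term is at most $\varphi(\omega^+)-\varphi(\omega^-)$, with equality only if $\kappa(\emptyset)=\omega^-$ and $\kappa'(\emptyset)=\omega^+$.
\item The term of a token $\ell\in L$ is at most $1$, with equality only if $\kappa(\ell)=u^-$ and $\kappa'(\ell)=w^+$ for some arc $u\to w$ of $y_\ell$.
\item By~\eqref{Eqlambda}, the term of a token $\omega\in\Lambda_0$ is at most $\varphi(\lambda(\omega))-\varphi(\omega)$, with equality only if $\kappa(\omega)=\omega$.
\end{enumerate}
Since $|L|=|W|=\varphi(U')-\varphi(U)$, these upper bounds add up to
\[
\varphi\big(K'\sqcup\{\omega^+\}\sqcup U'\sqcup\lambda(\Lambda_0)\big)-\varphi\big(K\sqcup\{\omega^-\}\sqcup U\sqcup\Lambda_0\big)=\varphi(\Omega_0)-\varphi(\Omega_0)=0.
\]
Thus~\eqref{Eqheight} forces equality in every one of them. By~(i) and~(ii), the colouring $C$ of $X$ is good. The tokens occupy distinct points in both $X$ and $X^x$, so the arcs in~(iii) form a routing. Together with~(iv) and Lemma~\ref{LEMroute}, this shows that $X=X(C,e)$ for some $e$.

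Conversely, let $X=X(C,e)$. The tokens occupy the points of $U\sqcup\Lambda_0$ in $X$, and those of $U'\sqcup\lambda(\Lambda_0)$ in $X^x$, with one token on each point. Since $C$ is good, Lemma~\ref{LEMsep} shows that $X$ is admissible. A partial injection has at most one arc with a given tail, so $X$ determines the routing, and hence $e$. Finally, the restriction of $\pi_X$ to $\Omega\setminus U$ depends only on $C$, while on $U$ it is given by $u^-\mapsto w^+$ for the arcs $u\to w$ of the routing. All routings are even permutations of $W$, so $\sgn(\pi_X)$ is independent of $e$.
\end{proof}

For a good colouring $C$, write $\sgn(C)$ for this common sign. Let $\alpha(C)$ be the point occupied by the marked token in $X(C,e)$, and let $\beta(C)$ be the point occupied by the marked token in $X(C,e)^x$. These points do not depend on $e$, because neither the patterns nor the sets of occupied points do. Lemma~\ref{LEMcore}(b) gives $\alpha(C)\in\Omega_1$ and $\beta(C)\in\Omega_2$. Recall that $U\cap\Omega_1=\{s^*\}=\{o^-\}$ and $U'\cap\Omega_2=\{t^*\}=\{o^+\}$. By Lemma~\ref{LEMroute}(a), the marked tokens of $X(C,e)$ and $X(C,e)^x$ are therefore
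\begin{equation}\label{Eqmark}
\begin{aligned}
\ell(C,e)&=\begin{cases}\text{the tail of }e&\text{if }\alpha(C)=s^*,\\ \alpha(C)\in\Lambda_0&\text{otherwise,}\end{cases}\\
\ell'(C,e)&=\begin{cases}\text{the head of }e&\text{if }\beta(C)=t^*,\\ \lambda^{-1}(\beta(C))\in\Lambda_0&\text{otherwise,}\end{cases}
\end{aligned}
\end{equation}
respectively.

\begin{lemma}\label{LEMtwo}
Exactly two good colourings $C$ satisfy $\alpha(C)=s^*$ and $\beta(C)=t^*$, and they have the same sign.
\end{lemma}

\begin{proof}
Let $C$ be such a colouring, and let $X=X(C,e)$ for some arc $e$. By the proof of Lemma~\ref{LEMadm}, the sources of $G_0(X)$ are $K\cup\{s^*\}$ and its targets are $K'\cup\{t^*\}$. Thus $G_0(X)$ has the same vertices as $Y$. Now $Y$ is an induced subgraph of $\Sigma$, since a further edge between its vertices would either be parallel to an edge of $Y$ or close a cycle of length at most $2^{m+1}$ in the skeleton, contrary to Lemma~\ref{LEMgirth}(b) and~(c). Hence $G_0(X)=Y$ by Lemma~\ref{LEMcore}(c). This determines the patterns of all points of $\Omega_0$, and $\infty_1$ and $\infty_2$ must have the two remaining patterns $[m]$ and $[m-1]$ in some order.

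Conversely, take either of the two colourings just described. Each $x_j$ preserves $\{\infty_1,\infty_2\}$, so these two points again have patterns $[m]$ and $[m-1]$, in some order, in $C^x$. By Lemma~\ref{LEMtree}(a), the colouring is good, with $\alpha(C)=s^*$ and $\beta(C)=t^*$. The two colourings are interchanged by $\tau$, which fixes all occupied points. Since $(X^\tau)^x=(X^x)^\tau$, replacing $X$ by $X^\tau$ changes both factors of $\varepsilon(X)\varepsilon(X^x)$. By~\eqref{Eqpi}, the two signs agree.
\end{proof}

We arrive at the main result of this section.

\begin{theorem}\label{THEM}
For all sufficiently large $n$, the matrix $A$ is a summand of $M$, and $A+A^\tr$ is a summand of $M+M^\tr$.
\end{theorem}

\begin{proof}
Let $E_{\ell,\ell'}$ denote the matrix units indexed by $\Lambda$. By~\eqref{EqM}, \eqref{Eqpi} and Lemma~\ref{LEMadm},
\[
M=\frac12\sum_{C}\sgn(C)\sum_{e}E_{\ell(C,e),\ell'(C,e)},
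\]
where $C$ runs over the good colourings and $e$ over the arcs of $\Delta$. Extend $\theta$ to $\Lambda$ by fixing all tokens outside $V(\Delta)$, and identify it with its permutation matrix. As $\theta$ is an automorphism of $\Delta$, it follows from~\eqref{Eqmark} that each inner sum commutes with $\theta$. So $M$ commutes with $\theta$, and both eigenspaces of $\theta$ are $M$-invariant.

The $(-1)$-eigenspace is supported on $V(\Delta)$. Hence the action of $M$ on it is determined by the principal submatrix of $M$ indexed by $V(\Delta)$. By~\eqref{Eqmark}, the only colourings that contribute to this submatrix are the two in Lemma~\ref{LEMtwo}, and for each of them the inner sum contributes $B$. The submatrix is therefore $B$ or $-B$. In either case~\eqref{EqB} shows that $A\oplus(-A)$ is a summand of $M$.

The two eigenspaces of $\theta$ are orthogonal, and the basis used in~\eqref{EqB} consists of orthogonal vectors of equal length. So $M^\tr$ acts on the $(-1)$-eigenspace by the transposed matrix, and the same argument shows that $A+A^\tr$ is a summand of $M+M^\tr$.
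\end{proof}

\section{Concluding remarks}\label{sec5}

We first complete the proofs of the results stated in Section~\ref{sec1}.

\begin{proof}[Proof of Theorem~$\ref{THEmain}$]
Part~(a) is Lemma~\ref{LEMsym}. For part~(b), we may assume that $A\neq0$, replacing $A$ by $A\oplus(1)$ if necessary. For all large $n$, Theorem~\ref{THEM} and Lemma~\ref{LEMsign} show that $A$ is a summand of $\rho(S)$ for some representation $\rho$ of $R$. If $n$ is large, then $A$ also satisfies the other hypotheses of Lemma~\ref{LEMsummand}, and so $A$ is a summand of $A(\Gamma_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{CORmain}$]
For~(a), apply Theorem~\ref{THEmain} to the companion matrix of the polynomial. If $\alpha$ is an algebraic integer with minimal polynomial $p$, then $J(\alpha,k)$ is a Jordan block of the companion matrix of $p^k$, which is integral. Since all eigenvalues of digraphs are algebraic integers, this gives~(b). For~(c), take $A=J(0,2)$.
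\end{proof}

The infinite families in~\cite{Raz2026}, and the vertex-primitive family in~\cite{LXZZ2024}, consist of tensor powers of finitely many digraphs. In contrast, no $\Gamma_n$ is a proper tensor power. Indeed, the $k$-th tensor power of a digraph has a vertex whose out-valency is a $k$-th power, while by Bertrand's postulate some prime divides the valency $n!/2$ of $\Gamma_n$ exactly once. Thus the digraphs $\Gamma_n$ with $n$ large form a family of the kind sought in~\cite[Section~4]{Raz2026}.

The construction also has a consequence for graphs. An algebraic integer is \emph{totally real} if all of its conjugates are real. Every eigenvalue of a graph is a totally real algebraic integer. Conversely, Estes~\cite{Estes1992} proved that every totally real algebraic integer is an eigenvalue of some graph; see also Salez~\cite{Salez2015}, where the graph is a tree.

\begin{theorem}\label{THEgraph}
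The graph $\Gamma_n^*=\Cay(R,S\cup S^{-1})$ is vertex-primitive and arc-transitive for $n\geq5$. Every totally real algebraic integer is an eigenvalue of $\Gamma_n^*$ for all sufficiently large $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{LEMsym}, the subgroup $\Aut(\Gamma_n)$ of $\Aut(\Gamma_n^*)$ is primitive on the vertices and transitive on the arcs of $\Gamma_n$. The automorphism of $R$ that sends $f$ to the function $t\mapsto f(t^{-1})$ interchanges $S$ and $S^{-1}$. It is therefore an automorphism of $\Gamma_n^*$ that maps the arcs of $\Gamma_n$ to reversed arcs, and the first assertion follows.

Let $\alpha$ be a totally real algebraic integer. Take a graph with at least one edge that has $\alpha$ as an eigenvalue, and let $A$ be the adjacency matrix of an orientation of it. Then $\alpha$ is an eigenvalue of $A+A^\tr$. By Theorem~\ref{THEM} and Lemma~\ref{LEMsign}, for all large $n$ it is an eigenvalue of $\rho(S)+\rho(S^{-1})$ for some representation $\rho$ of $R$. The elements of $S$ are automorphisms of $T$ and those of $S^{-1}$ are not, so $S\cap S^{-1}=\emptyset$. Hence $\alpha$ is an eigenvalue of $\rho(S\cup S^{-1})$, and so of $\Gamma_n^*$ by Lemma~\ref{LEMrep} and Maschke's theorem.
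\end{proof}

The integer $n_0$ given by our proof is computable, but it is very large even for $A=J(0,2)$, because of the girth required in Lemma~\ref{LEMgirth}. The argument says nothing about small $n$, which suggests the following question.

\begin{question}
Is $\Gamma_n$ non-diagonalizable for every $n\geq5$? What is the least order of a non-diagonalizable vertex-primitive $2$-arc-transitive digraph?
\end{question}

The digraph $\Gamma(T)$ of Giudici and Xia is defined for every nonabelian simple group $T$, whereas our proof depends on the sign character of $\Sym(n)$.

\begin{question}
Given a square integral matrix $A$, is $A$ a summand of $A(\Gamma(T))$ for all but finitely many nonabelian finite simple groups $T$?
\end{question}

\end{document}
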